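\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\so}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On odd-secants of small point sets and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balister, Bollob\'as, F\"uredi and Thompson conjectured that a set of $q+2$ points of $\PG(2,q)$, $q$ odd, has at least $2q-2$ odd-secants. Csajb\'ok proved the lower bound $(8q+12)/5$ for $q>13$, and Ball and Csajb\'ok proved $2q-c$ with an unspecified constant $c$. We prove the conjecture for every odd $q$. Equality holds only for a conic together with an external point, and for one further set in $\PG(2,7)$.

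We also obtain a stability theorem for point sets with few tangents. It implies that the minimum number of odd-secants of a $(q+1+k)$-set is $(k+1)(q-k-1)+2$ when $q\geq (13k+33)^4$ is odd, and that for $q$ odd every non-oval semioval has more than $q+\sqrt[4]{q}-2$ points.
\end{abstract}

\section{Introduction}

Let $\so$ be a point set of $\PG(2,q)$, where $q$ is a power of an odd prime $p$. A line containing exactly $k$ points of $\so$ is a \emph{$k$-secant}. For $k=1,2,3$ we speak of \emph{tangents}, \emph{bisecants} and \emph{trisecants}. We call the line a \emph{long secant} if $k\geq 3$ and an \emph{odd-secant} if $k$ is odd. The number of odd-secants is denoted by $o(\so)$. An \emph{arc} is a point set without long secants. A point is \emph{external} to an irreducible conic if it lies on two of its tangents.

Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT} studied the minimum of $o(\so)$ over sets of a given size. Up to size $q+1$ it is attained by arcs. For size $q+2$ they conjectured that the minimum is $2q-2$, the value given by a conic and an external point \cite[Conjecture 11]{BBFT}. They proved this for $q\leq 13$ and gave the lower bound $3(q+1)/2$ for $q\geq 7$. Using bisecants of R\'edei type blocking sets, Csajb\'ok \cite[Theorem 6.17]{Cs} raised the bound to $(8q+12)/5$ for $q>13$. The strongest previous result we know of is due to Ball and Csajb\'ok \cite{BC}, who proved $o(\so)\geq 2q-c$ for some constant $c$. For sets having a point incident only with bisecants, the bound $2q-2$ is contained in the solution of the planar Kakeya problem by Blokhuis and Mazzocca \cite{BM}.

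In Theorem \ref{main} we prove the conjecture for all odd $q$ and determine the extremal sets. We use the weights introduced in \cite{Cs} and, as in \cite{BC}, a coordinate-free form of Segre's lemma of tangents. There are two new ingredients. First, the long secants split $\so$ into components, and only tree-like components have average weight less than $2$. It is therefore enough to bound the number of these by three. Second, Segre's relations can be read as an alternating form on the traceless $3\times 3$ matrices. This form yields a cubic curve through all points of weight $4/3$.

The minimum of $o(\so)$ for sizes between $q+3$ and $2q-2$ was left open in \cite{BBFT}; see also the closing remark of \cite{Cs} and the last section of \cite{BC}. In Theorem \ref{larger} we determine it for size $q+1+k$, together with the extremal sets, when $q\geq(13k+33)^4$.

A \emph{semioval} is a non-empty point set with exactly one tangent at each of its points. The smallest ones are the ovals, of size $q+1$. Blokhuis \cite{Bl} classified the semiovals of size $q+2$. Those of size $q+3$ were classified by Bartoli \cite{Ba} for $q\leq 17$ and by Csajb\'ok \cite{Cs} for $p\neq 3$. Theorem \ref{semi} excludes all sizes from $q+2$ up to $q+\sqrt[4]{q}-2$.

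\section{The lemma of tangents}

Let $K$ be the algebraic closure of $\GF(q)$. We represent each point of $\PG(2,q)$ by a fixed vector of $\GF(q)^3$ and write $[x,y,z]$ for the determinant. For $X=(X_1,X_2,X_3)$ put $X^{(q)}=(X_1^q,X_2^q,X_3^q)$. For a point $x\in\so$ define the rational function
\[
\psi_x(X):=\frac{[x,X,X^{(q)}]}{\prod_{s\in\so\setminus\{x\}}[x,X,s]}.
\]
Part 2 below is a form of Segre's lemma of tangents, cf.\ \cite[Lemma 4]{BC}.

\begin{lemma}\label{segre}
Let $|\so|=n$ and let $x,y$ be distinct points of $\so$.
\begin{enumerate}
\item We have $\psi_x=f_x/g_x$, where, up to non-zero constants, $f_x$ is the product of the linear forms of the tangents at $x$, and $g_x$ is the product of the linear forms of the long secants through $x$, a $k$-secant being taken $k-2$ times. Moreover, $\deg g_x-\deg f_x=n-q-2$.
\item We have $f_x(y)g_y(x)=(-1)^nf_y(x)g_x(y)$. If $xy$ is a bisecant, then $\psi_x(y)=(-1)^n\psi_y(x)\neq0$.
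\item If $n=q+2$, then $\sum_{x\in\so}\psi_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y,v\in\GF(q)^3$ and $X=y+\epsilon v$ the numerator of $\psi_x$ equals $(\epsilon-\epsilon^q)[x,v,y]$. So it is a non-zero form of degree $q+1$, and it is divisible by the linear form of each of the $q+1$ lines through $x$. Part 1 follows.

Let $xy$ be a bisecant and take $v\notin xy$. The factor $s=y$ of the denominator is $\epsilon[x,v,y]$. Cancelling it and putting $\epsilon=0$ gives
\[\psi_x(y)=1\Big/\prod_{s\in\so\setminus\{x,y\}}[x,y,s].\]
Interchanging $x$ and $y$ changes the sign of $n-2$ factors. If $xy$ is a long secant, then $g_x(y)=g_y(x)=0$. This proves part 2.

Let $X$ be a vector of indeterminates. The form $H(u)=[u^{(q)},X,X^{(q)}]$ has degree $q$ in $u$ and is invariant under $u\mapsto u+\lambda X$. Hence it is a binary form on the quotient space by $\langle X\rangle$, where the vectors of $\so$ are pairwise independent. As $\deg H=n-2$, Lagrange interpolation gives $\sum_x H(x)/\prod_{s\neq x}[x,X,s]=0$. Since $x^{(q)}=x$, this is part 3.
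\end{proof}

\section{Components of $(q+2)$-sets}

Until the end of Section \ref{secmain}, $\so$ is a set of $q+2$ points. Then each $\psi_x$ has degree zero, and
\begin{equation}\label{rel}
f_x(y)g_y(x)+f_y(x)g_x(y)=0
\end{equation}
for distinct $x,y\in\so$. From now on we are free to change coordinates, to rescale representing vectors, and to multiply all the functions $\psi_x$ by a common non-zero constant.

Following \cite{Cs}, the \emph{weight} $w(x)$ of $x\in\so$ is the sum of $1/|\ell\cap\so|$ over the odd-secants $\ell$ through $x$. We put $w(\cT)=\sum_{x\in\cT}w(x)$, so that $o(\so)=w(\so)$. The number of tangents at $x$ is the sum of $k-2$ over the long $k$-secants through $x$. Hence the points of weight at most $2$ are of three kinds.
\begin{itemize}
\item \emph{Internal nuclei} lie on no long secant and have weight $0$. For them $\psi_x$ is a non-zero constant.
\item \emph{Light points} lie on a unique long secant, which is a trisecant, and have weight $4/3$. For them $f_x$ and $g_x$ are independent linear forms vanishing at $x$, so $\psi_x$ is injective on the pencil of lines through $x$.
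\item Points of weight $2$ lie on a unique long secant, which is a $4$-secant.
\end{itemize}

\begin{definition}
Join two points of $\so$ if they span a long secant. The connected components of this graph are the \emph{components} of $\so$. A component $\cT$ is a \emph{tree} if all its long secants are trisecants and the incidence graph of its points and trisecants is a tree. It is \emph{neutral} if $w(\cT)=2|\cT|$.

A trisecant is \emph{light} if it contains at least two light points, and \emph{full} if it contains three. The \emph{centre} of a light trisecant which is not full is its third point in $\so$.
\end{definition}

The trees without trisecants are the internal nuclei. The trees with one trisecant are the point triples on the full trisecants.

\begin{lemma}\label{count}
Let $\cT$ be a component of $\so$.
\begin{enumerate}
\item If $\cT$ is a tree, then $w(\cT)=2|\cT|-2$. Otherwise $w(\cT)\geq 2|\cT|$.
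\item A tree with $j\geq2$ trisecants has at least two light trisecants and at least $j+2$ light points.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting the tangents as above, a long $k$-secant of $\cT$ contributes $k(k-2)$ to $w(\cT)$ if $k$ is even, and $k(k-2)+1$ if $k$ is odd. This number is even and at least $2(k-1)$, with equality only for $k=3$. By connectivity, the sum of $k-1$ over the long secants of $\cT$ is at least $|\cT|-1$, with equality exactly when the incidence graph is a tree. Part 1 follows.

A tree with $j$ trisecants has $2j+1$ points. If $\lambda$ of them are light, then $3j\geq\lambda+2(2j+1-\lambda)$, so $\lambda\geq j+2$. Deleting the light points from the incidence graph leaves a tree with at least two leaves, and these leaves are light trisecants.
\end{proof}

The next lemma refines, for trisecants, Blokhuis' result on concurrent tangents \cite[Proposition 2]{Bl}.

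\begin{lemma}\label{centre}
Let $\ell$ be a trisecant with $\ell\cap\so=\{x,x',m\}$, where $x$ and $x'$ are light, and take $g_x=g_{x'}=g$. Then $m$ is the unique zero of $f_x+f_{x'}$ on $\ell$. If $\ell$ is full, then $\psi_x+\psi_{x'}+\psi_m=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{segre} part 3, $\psi_x+\psi_{x'}+\psi_m$ has no pole along $\ell$. Thus $f_x+f_{x'}$ agrees with $-g\psi_m$ on $\ell$. The function $g\psi_m$ has degree one and is a quotient of products of linear forms of lines through $m$ other than $\ell$. Its restriction to $\ell$ is therefore a non-zero linear form vanishing at $m$.

If $\ell$ is full, then the sum has no pole at all, so it is a constant $c$. Each of the three functions takes every non-zero value of $\GF(q)$ exactly once on $\so\setminus\ell$. Summing over these $q-1$ points gives $(q-1)c=0$.
\end{proof}

\section{Curves through the light points}

In this section we assume that $\so$ has no full trisecant. The set $\Lambda$ of light points is then an arc. Note that \eqref{rel} also holds for $x=y\in\Lambda$.

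\begin{lemma}\label{four}
If four light trisecants pass through a point $m$, then $m$ is the centre of each of them.
\end{lemma}

\begin{proof}
The point $m$ is not light. Represent the two light points of the $i$-th line by vectors $x$ and $x'=x+m$, and scale so that $g_x=g_{x'}=[m,x,\cdot\,]$. Put $h_i=f_{x'}-f_x$. By \eqref{rel}, $f_u(v)=f_v(u)$ whenever $u,v$ are light points on different ones of the four lines. Hence
\[h_i(y)=f_y(x')-f_y(x)=f_y(m)\]
for each light point $y$ of the other three lines. So $h_i$ and $h_j$ agree at the four light points of the remaining two lines, which span the plane. Thus all the $h_i$ are equal, and $h_i(y)=f_y(m)$ holds at all eight points. In particular,
\[f_{x'}(m)=h_i(x')=-f_x(x')=-f_x(m).\]
Now apply Lemma \ref{centre}.
\end{proof}

\begin{lemma}\label{same}
If two light trisecants have the same centre $m$, then the light points whose trisecants miss $m$ lie on a curve of degree two.
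\end{lemma}

\begin{proof}
We may take $m=(0,0,1)$, with light points $x^\pm=(1,0,\pm1)$ and $y^\pm=(0,1,\pm1)$ on the two lines. By Lemma \ref{centre},
\[\psi_{x^\pm}=\alpha\frac{\pm X_3-X_1}{X_2}+\beta_\pm,\qquad
\psi_{y^\pm}=\gamma\frac{\pm X_3-X_2}{X_1}+\delta_\pm,\]
and we may assume $\alpha=1$. Relation \eqref{rel} gives $(1+\gamma)\sigma\tau+\beta_\sigma+\delta_\tau=0$ for all signs $\sigma,\tau$. Hence $\gamma=-1$ and $\beta_\pm=-\delta_\pm=\beta$, say.

Let $z$ be a light point off the two lines, with $g_z=a_1X_1+a_2X_2+a_3X_3$. We have $f_z(u)=-g_z(u)\psi_u(z)$ for $u=x^\pm,y^\pm$. Computing $f_z(m)$ from $2m=x^+-x^-=y^+-y^-$ in both ways gives
\[-\frac{a_1z_3+a_3(\beta z_2-z_1)}{z_2}=\frac{a_2z_3+a_3(\beta z_1-z_2)}{z_1}.\]
As $g_z(z)=0$, this becomes $a_3(z_1^2+z_2^2+z_3^2-2\beta z_1z_2)=0$. Finally, $a_3=g_z(m)$.
\end{proof}

If $\ell$ is a light trisecant with light points $x,x'$, we now scale so that $g_x=g_{x'}=[\,\cdot\,,x,x']$. The linear form $f_x-f_{x'}$ vanishes neither at $x$ nor at $x'$. We denote its unique zero on $\ell$ by $\ell^*$.

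\begin{lemma}\label{cubic}
Suppose that there are four light trisecants, no three of them concurrent. Then there is a non-zero cubic form $F$ which vanishes on $\Lambda$ and at the point $\ell^*$ of every light trisecant $\ell$.
\end{lemma}

\begin{proof}
Write $x\otimes g$ for the linear map $v\mapsto g(v)x$. For $x\in\Lambda$ put $A_x=x\otimes f_x$ and $B_x=x\otimes g_x$. These maps have trace zero, and \eqref{rel} reads
\[\tr(A_xB_y)=-\tr(A_yB_x)\qquad(x,y\in\Lambda).\]
Let $\Lambda_0$ consist of the eight light points of the four lines. If $\tr(B_xM)=g_x(Mx)=0$ for all $x\in\Lambda_0$, then $M$ leaves each of the four lines invariant, so $M$ is scalar. The trace form on the nine-dimensional space of all matrices is non-degenerate. Hence the $B_x$, $x\in\Lambda_0$, form a basis of the space $U$ of traceless matrices.

Define a bilinear form $\omega$ on $U$ by $\omega(B_x,M)=\tr(A_xM)$ for $x\in\Lambda_0$. It is antisymmetric on the basis, so it is alternating. For $z\in\Lambda$ and $x\in\Lambda_0$ we have $\omega(B_z,B_x)=-\tr(A_xB_z)=\tr(A_zB_x)$. Therefore
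\begin{equation}\label{omega}
\omega(B_z,M)=\tr(A_zM)\qquad\text{for all $z\in\Lambda$ and $M\in U$.}
\end{equation}
Extend the scalars to $K$ and define $F(X)$ for $X\neq 0$ by
\[\omega\bigl(X\otimes[X,u,\cdot\,],\,X\otimes[X,v,\cdot\,]\bigr)=F(X)\,[X,u,v].\]
This is possible since the left side is an alternating bilinear form in $u,v$ modulo $X$. Taking $u,v$ from the standard basis shows that each $X_iF(X)$ is a quartic form. So $F$ is a cubic form.

For $X=z\in\Lambda$ choose $u$ with $[z,u,\cdot\,]=g_z$. By \eqref{omega} the left side is $f_z(z)[z,v,z]=0$ for every $v$, so $F(z)=0$.

Next let $X=\lambda x+\mu x'$ be on a light trisecant with light points $x,x'$ and linear form $g=[\,\cdot\,,x,x']$. Choose $u,v$ with $[X,u,\cdot\,]=g$ and $g(v)=1$. Then $[X,v,x]=\mu$, $[X,v,x']=-\lambda$ and $X\otimes g=\lambda B_x+\mu B_{x'}$. Now \eqref{omega} gives
\[F(\lambda x+\mu x')=\lambda\mu\,(f_x-f_{x'})(\lambda x+\mu x').\]
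Hence $F\neq0$ and $F(\ell^*)=0$.
\end{proof}

The quartic in the next lemma is what remains of the sextic curve of Ball and Csajb\'ok \cite{BC} after two lines have been split off.

\begin{lemma}\label{quartic}
Let $\ell,\ell'$ be distinct light trisecants and let $x$ be a light point of $\ell$. There is a quartic form $Q$ with the following properties.
\begin{enumerate}
\item $Q$ vanishes on $\Lambda$.
\item If $Q(\ell^*)=0$, then $\ell^*\in\ell'$.
\item The differential of $Q$ at $x$ is a non-zero multiple of $f_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ and $y,y'$ be the light points of $\ell$ and $\ell'$. Put
\[l_{uv}=[\,\cdot\,,u,v],\qquad b_{uv}=f_ug_v-f_vg_u,\]
and let $g=l_{xx'}$, $g'=l_{yy'}$, $h=f_x-f_{x'}$, $h'=f_y-f_{y'}$. Define
\[Q=hh'\,l_{xy}\,l_{x'y'}-b_{xy}\,b_{x'y'}.\]
Both terms vanish at $x,x',y,y'$. Let $z$ be any other light point. By \eqref{rel}, for each of the four points $u$ there is a scalar $\rho_u$ with $(f_u(z),g_u(z))=\rho_u(-f_z(u),g_z(u))$. As $f_z$ and $g_z$ vanish at $z$, it follows that $b_{uv}(z)=\kappa\rho_u\rho_v\,l_{uv}(z)$, where $\kappa$ depends only on $z$. Hence
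\[b_{xx'}b_{yy'}l_{xy}l_{x'y'}-b_{xy}b_{x'y'}l_{xx'}l_{yy'}\]
vanishes at $z$. Since $b_{xx'}=hg$ and $b_{yy'}=h'g'$, this polynomial is $gg'Q$. As $g(z)g'(z)\neq0$, part 1 follows.

At $\ell^*$ both $g$ and $h$ vanish, so $Q(\ell^*)=-f_x(\ell^*)f_{x'}(\ell^*)g'(\ell^*)^2$. The first two factors are non-zero, which gives part 2.

We have $h(x)=-f_{x'}(x)$, $l_{x'y'}(x)=g(y')$ and $b_{x'y'}(x)=f_{x'}(x)g'(x)$. So the differential of $Q$ at $x$ is $-f_{x'}(x)L$, where
\[L(v)=h'(x)g(y')[v,x,y]+g'(x)\bigl(f_x(v)g'(x)-f_y(x)g(v)\bigr).\]
Using \eqref{rel} and $[y',x,y]=g'(x)$, we obtain $L(v)=2g'(x)^2f_x(v)$ for $v=x,y,y'$. These vectors form a basis, and $f_{x'}(x)g'(x)\neq0$. This proves part 3.
\end{proof}

\begin{proposition}\label{key}
If $\so$ has no full trisecant, then at most two trees of $\so$ contain a trisecant.
\end{proposition}

\begin{proof}
Suppose that three trees do. Each has at least two trisecants. By Lemma \ref{count} we have $|\Lambda|\geq12$, and we can choose two light trisecants in each of the three trees. Lines with a common centre belong to the same component. So, by Lemma \ref{four},
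\begin{equation}\label{nofour}
\text{no four of the six chosen lines are concurrent.}
\end{equation}
Take three of them forming a triangle. Either a fourth one avoids the vertices, or each vertex lies on exactly one of the other three. In the latter case take two sides and the chosen lines through the vertices opposite to them. In both cases we get four lines, no three concurrent. Let $F$ be the cubic of Lemma \ref{cubic}.

First suppose that $F$ is reducible over $K$. As $\Lambda$ is an arc, $F$ is the product of a line and an irreducible conic $\cC$, and $\cC$ contains all but at most two points of $\Lambda$. Since $10>2\cdot4$, B\'ezout's theorem shows that $\cC$ is a component of each quartic of Lemma \ref{quartic}.

Choose light points on $\cC$, one from each of four of the six lines. By Lemma \ref{quartic} part 3, the tangent to $\cC$ at such a point $x$ is $f_x=0$. We may therefore scale $f_x$ and $g_x$ so that $f_x=\beta(x,\cdot\,)$, where $\beta$ is the symmetric bilinear form of $\cC$. As $\beta(x,y)\neq0$ for distinct $x,y\in\cC$, relation \eqref{rel} becomes $g_x(y)=-g_y(x)$. For any three of the four points, the matrix $(g_x(y))$ is alternating of order three, hence singular. The three points are not collinear, so their trisecants are concurrent. Thus all four trisecants are concurrent, contrary to \eqref{nofour}.

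Now suppose that $F$ is irreducible over $K$. If $|\Lambda|>12$, then $F$ divides each quartic of Lemma \ref{quartic}. Let $\ell$ be one of the six lines. Since $F(\ell^*)=0$, part 2 of that lemma shows that the other five pass through $\ell^*$, again contrary to \eqref{nofour}.

Hence $|\Lambda|=12$. By Lemma \ref{count}, each of the three trees then has exactly two trisecants, and these have a common centre. Lemma \ref{same}, applied to one tree, puts the eight light points of the other two on a curve of degree two. Such a curve meets $F$ in at most six points, a contradiction.
\end{proof}

\section{Sets of $q+2$ points with few odd-secants}\label{secmain}

\begin{example}\label{ex}
The following $(q+2)$-sets have $2q-2$ odd-secants.
\begin{enumerate}
\item An irreducible conic together with an external point \cite{BBFT}. It has $(q-1)/2$ trisecants and $3(q-1)/2$ tangents.
\item For $q=7$, Blokhuis' semioval $\{(1,s,0),(0,1,s),(s,0,1)\colon s^3=1\}$, see \cite{Bl}. It has three trisecants and nine tangents.
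\end{enumerate}
\end{example}

The first assertion of the next lemma is close to \cite[Lemma 6.15]{Cs}.

\begin{lemma}\label{full}
Suppose that $\so$ has a full trisecant and no internal nucleus. Then $\so$ has at most three trees. If it has three, and all other components are neutral, then $\so$ is projectively equivalent to Example \ref{ex} part 2.
\end{lemma}

\begin{proof}
Let $\ell$ be the full trisecant, with points $x_1=(1,0,0)$, $x_2=(0,1,0)$ and $x_3=(-1,-1,0)$. Let the tangents at $x_1$ and $x_2$ meet in $N=(0,0,1)$. By Lemma \ref{centre} we may assume
\[\psi_{x_1}=X_2/X_3,\qquad\psi_{x_2}=-X_1/X_3,\qquad\psi_{x_3}=(X_1-X_2)/X_3.\]
For a light point $z=(z_1,z_2,1)$ we have $f_z(x_i)=-\psi_{x_i}(z)g_z(x_i)$. Summing over $i$ shows that $g_z$ vanishes at
\[\theta(z):=\sum_i\psi_{x_i}(z)x_i=(2z_2-z_1,\,z_2-2z_1,\,0).\]
The three values $\psi_{x_i}(z)=-\psi_z(x_i)$ are distinct, so $\theta(z)\neq0$.

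If $p=3$, then $\theta(z)$ represents the point $O=(1,-1,0)$. Thus $g_z(x_1)=g_z(x_2)$, whence $f_z(z_1x_1+z_2x_2)=0$ and $f_z(N)=0$. So for every light point $z$, including those on $\ell$, we have $\psi_z=\kappa_z[N,z,\cdot\,]/[O,z,\cdot\,]$ with $\kappa_z\neq0$. By \eqref{rel}, $\kappa_y=-\kappa_z$ for light points $y,z$ on different trisecants. Hence at most two trisecants contain light points, and there are at most two trees.

Let $p\neq3$. The linear map $(z_1,z_2)\mapsto(2z_2-z_1,z_2-2z_1)$ has determinant $3$ and is not scalar. If $z,z'$ are light points of a trisecant $\ell'\neq\ell$, then $\theta(z)$ and $\theta(z')$ both represent $\ell\cap\ell'$. It follows that $\ell'$ passes through $N$ and that $(z_1,z_2)$ is an eigenvector. So there are at most two light trisecants besides $\ell$. By Lemma \ref{count} there are at most three trees.

If there are three, then they lie on three full trisecants forming a triangle, and the tangents at the points of each side pass through the opposite vertex. Take this as the coordinate triangle. The nine points have the form $(1,s,0)$, $(0,1,t)$, $(r,0,1)$, and we may assume that $s=1$ and $t=1$ occur. Their functions are
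\[\kappa_s\frac{X_2-sX_1}{X_3},\qquad\kappa'_t\frac{X_3-tX_2}{X_1},\qquad\kappa''_r\frac{X_1-rX_3}{X_2}.\]
Relation \eqref{rel} gives $\kappa_s/s=\kappa'_tt^2$, $\kappa'_t/t=\kappa''_rr^2$ and $\kappa''_r/r=\kappa_ss^2$ for all $r,s,t$ that occur. Hence $s^3=t^3=r^3=1$, and we may assume $\kappa_s=s$, $\kappa'_t=t$, $\kappa''_r=r$.

It remains to exclude neutral components, for then $q+2=9$. A neutral component contains a point $z$ of weight at most $2$. We can write $\psi_z=f/g^2$, where $f$ is a quadratic form and $g=\gamma_1X_1+\gamma_2X_2+\gamma_3X_3\neq0$ vanishes at $z$. Put $a_i=\gamma_iz_i$. Then $z_1z_2z_3\neq0$ and $a_1+a_2+a_3=0$. For each of the three roots $s$ of $s^3=1$ we have
\[f(1,s,0)=(s^2z_1-sz_2)(\gamma_1+\gamma_2s)^2/z_3.\]
Reduce the right side modulo $s^3-1$ and compare the coefficients of $1$ and $s^2$:
\[f(1,0,0)=\frac{a_2(2a_1-a_2)}{z_2z_3},\qquad f(0,1,0)=\frac{a_1(a_1-2a_2)}{z_1z_3}.\]
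The cyclic shift of the first formula is $f(0,1,0)=a_3(2a_2-a_3)/(z_1z_3)$. Comparing it with the second gives $a_1^2+a_3^2=2a_2(a_1+a_3)=-2a_2^2$. By cyclic symmetry, $a_1^2+a_2^2+a_3^2=-a_i^2$ for $i=1,2,3$. Hence $4a_i^2=0$ for each $i$, and $g=0$, a contradiction.
\end{proof}

The conic in the following proof is found essentially as in Blokhuis and Mazzocca \cite{BM}.

\begin{lemma}\label{two}
Suppose that $\so$ has at least two internal nuclei. Then $\so$ has at most three trees. If it has three, and all other components are neutral, then $\so$ is as in Example \ref{ex} part 1.
\end{lemma}

\begin{proof}
Let $A,B$ be internal nuclei, with $\psi_A=c$ and $\psi_B=-c$. By \eqref{rel} there is no third one; this is the theorem of Bichara and Korchm\'aros \cite{BK}. Take $A$ and $B$ as the horizontal and vertical directions of an affine plane with coordinates $X,Y$. Every other $z\in\so$ is affine, with $\psi_z(A)=-c$ and $\psi_z(B)=c$.

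If $z$ is light and its trisecant has slope $\mu_z$, then the value of $\psi_z$ on the line of slope $\sigma$ through $z$ is therefore $c(\sigma+\mu_z)/(\sigma-\mu_z)$. For light points $y,z$ on different trisecants, \eqref{rel} becomes
\begin{equation}\label{slope}
(\text{slope of }yz)^2=\mu_y\mu_z.
\end{equation}

Suppose that there is a third tree $\cT$. It has a light trisecant $\ell$, with light points $x=(a,b)$ and $x'=(-a,-b)$ after a translation. On the affine plane we have $\psi_{x}+\psi_{x'}=2c(Y+\mu_xX)/(Y-\mu_xX)$, so by Lemma \ref{centre} the third point $m$ of $\ell\cap\so$ is the origin.

Let $z=(z_1,z_2)$ be a light point off $\ell$. By \eqref{slope}, the distinct lines $zx$ and $zx'$ have opposite slopes, which means $z_1z_2=ab$. The slope of $zx$ is then $-b/z_1$. As $\mu_x=b/a$, \eqref{slope} gives $\mu_z=z_2/z_1$. So the trisecant of every light point passes through $m$. It follows that all light points belong to $\cT$, and there is no fourth tree. It also follows that all leaves of the incidence tree of $\cT$ lie on trisecants through $m$. Hence every point of $\cT\setminus\{m\}$ is light and lies on the conic $XY=ab$.

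A neutral component has no point of weight less than $2$, so it consists of the four points of a $4$-secant. By Lemma \ref{segre} part 3, the sum of their four functions has no pole, so it is constant. But its values at $A$ and $B$ are $-4c$ and $4c$. Thus there is no neutral component, and under the hypothesis of the second assertion $|\cT|=q$. So $\so$ consists of the $q+1$ points of the conic and the point $m$, where the tangents to the conic at $A$ and $B$ meet.
\end{proof}

For the remaining case we recall a consequence of the theorem of Jamison and of Brouwer and Schrijver on affine blocking sets.

\begin{lemma}[Blokhuis and Mazzocca \cite{BM}, see also {\cite[Lemma 10]{BBFT}}]\label{one}
If a $(q+2)$-set of $\PG(2,q)$, $q$ odd, has exactly one internal nucleus, then it has at least $2q-1$ odd-secants.
\end{lemma}

\begin{theorem}\label{main}
A set $\so$ of $q+2$ points of $\PG(2,q)$, $q$ odd, has at least $2q-2$ odd-secants. Equality holds if and only if $\so$ is an irreducible conic together with an external point, or $q=7$ and $\so$ is projectively equivalent to the semioval in Example \ref{ex}.
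\end{theorem}

\begin{proof}
By Lemma \ref{one} we may assume that the number of internal nuclei is not one. Let $\tau$ be the number of trees. Lemma \ref{count} gives
\[o(\so)\geq2(q+2)-2\tau,\]
with equality if and only if all other components are neutral. If there are at least two internal nuclei, apply Lemma \ref{two}. If there is no internal nucleus but there is a full trisecant, apply Lemma \ref{full}. Otherwise Proposition \ref{key} gives $\tau\leq2$, so $o(\so)>2q-2$.
\end{proof}

\section{Larger point sets and small semiovals}

Ball and Csajb\'ok \cite{BC} indicated that, for larger sets, the lemma of tangents places the points with at most one tangent on curves whose degree grows with $|\so|-q$. We show that, apart from a bounded number of points, degree two suffices, and that more tangents may be allowed.

\begin{theorem}\label{stab}
Let $\so$ be a set of $q+2+t$ points of $\PG(2,q)$, $q$ odd, $t\geq0$. Let $D\geq1$ and let $\Lambda$ be the set of points of $\so$ lying on at most $D$ tangents. Put
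\[e=2D+t,\qquad\nu=e^2(e+2)(e+3)/2.\]
Then a curve of degree at most two over $K$ contains all but at most $\nu$ points of $\Lambda$. Every line contains at most $D+t+2$ points of $\Lambda$.
\end{theorem}

\begin{proof}
The last assertion follows from $\deg g_x\leq D+t$ for $x\in\Lambda$.

For $x\in\Lambda$, multiply $f_x$ and $g_x$ by the same power of a linear form vanishing at $x$, so that their degrees become $D$ and $D+t$. The first relation in Lemma \ref{segre} part 2 is preserved. Choose coordinates over $K$ such that each $x\in\Lambda$ has the form $\lambda_x(z_x,1)$ with $z_x\in K^2$. Define non-zero binary forms by $F_x(z-z_x)=\lambda_x^tf_x(z,1)$ and $G_x(z-z_x)=g_x(z,1)$. The relation becomes
\[(F_xG_y+F_yG_x)(z_x-z_y)=0.\]

Consider triples $(z,F,G)$, where $z\in K^2$ and $F,G$ are binary forms of degrees $D$ and $D+t$, not both zero and taken up to a common scalar. They form the variety $K^2\times\PG(e+1,K)$. Call a triple \emph{proper} if $F\neq0$ and $G\neq0$. Call two triples \emph{compatible} if
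\[(FG'+F'G)(z-z')=0.\]
Let $\cZ_1$ be the set of triples compatible with all $(z_x,F_x,G_x)$, $x\in\Lambda$. Let $\cZ$ be the set of triples compatible with all members of $\cZ_1$. The triples of $\Lambda$ are compatible with each other and with themselves, so they lie in $\cZ$, and $\cZ\subseteq\cZ_1$. Consequently any two members of $\cZ$ are compatible.

The equations of $\cZ$ have degree at most $e$ in $z$ and are linear in $(F,G)$. So $\cZ$ is an open subset of a linear section of $\PG(2,K)\times\PG(e+1,K)$, embedded by the forms of bidegree $(e,1)$. This variety has degree $e^2\binom{e+3}{2}=\nu$. A linear section of an irreducible projective variety of degree $\nu$ has at most $\nu$ irreducible components \cite[Example 12.3.1]{Fu}. Hence those components of $\cZ$ which project to a single point of $K^2$ account for at most $\nu$ points of $\Lambda$.

Let $\Gamma\subseteq K^2$ be the Zariski closure of the projection of those remaining components which contain a proper triple. Then $\Gamma$ contains the other points of $\Lambda$ and has no isolated points. The points carrying a proper triple of $\cZ$ form a dense constructible subset of $\Gamma$.

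Suppose that $\Gamma$ is not contained in a curve of degree at most two. Then it contains a reduced curve $\Gamma_0$ of degree at least three, all but finitely many of whose points carry a proper triple of $\cZ$. Call a pair $(z,v)$ of a point of $\Gamma_0$ and a direction \emph{bad} if $F(v)G(v)=0$ for every $(z,F,G)\in\cZ$. The bad pairs form a constructible set, and all but finitely many $z$ belong to at most $e$ of them. So this set has dimension at most one.

A general line, of direction $v$ say, therefore meets $\Gamma_0$ in three distinct points $z_1,z_2,z_3$ such that no $(z_i,v)$ is bad. Choose $(z_i,F_i,G_i)\in\cZ$ with $F_i(v)G_i(v)\neq0$. By compatibility, any two of the three non-zero elements $F_i(v)/G_i(v)$ have sum zero. This is impossible in odd characteristic.
\end{proof}

We will use two standard facts. An irreducible conic over $K$ through five points of $\PG(2,q)$ is defined over $\GF(q)$. Through each point off such a conic there are at least $(q-1)/2$ lines of $\PG(2,q)$ containing none of its $q+1$ points.

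\begin{theorem}\label{larger}
Let $k\geq1$, let $q\geq(13k+33)^4$ be odd, and let $\so$ be a set of $q+1+k$ points of $\PG(2,q)$.
\begin{enumerate}
\item If $o(\so)<(k+3)(q-k-3)+2$, then $\so$ contains an irreducible conic.
\item We have $o(\so)\geq(k+1)(q-k-1)+2$. Equality holds if and only if $\so$ is the union of an irreducible conic $\cC$ and an arc of $k$ external points, no two of them on a tangent to $\cC$. Such sets exist.
\end{enumerate}
\end{theorem}

\begin{proof}
For both parts we may assume $o(\so)<(k+3)(q-k-3)+2$, so $o(\so)<(k+3)q$. Put $D=4k+11$. Fewer than $q/4$ points of $\so$ lie on more than $D$ tangents. In Theorem \ref{stab} we have $t=k-1$ and $e=9k+21$, so $\nu<(e+2)^4/2\leq q/8$. Two lines contain at most $2(5k+12)$ points of $\Lambda$. Hence the curve is an irreducible conic $\cC$ defined over $\GF(q)$, and $a:=|\so\setminus\cC|\leq3q/8$.

Each point of $\so\setminus\cC$ lies on at least $(q-1)/2-(a-1)\geq q/8$ tangents to $\so$. Therefore $a<8(k+3)$. Let $\cE$ be the symmetric difference of $\so$ and $\cC$. Its size is $s=k+2|\cC\setminus\so|\leq 2a$, so $s+1\leq q/2$.

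The odd-secants of $\so$ are the lines which are odd-secants of exactly one of $\cC$ and $\cE$. Each point of $\cE$ lies on at least $q+2-s$ tangents to $\cE$ and on at most two tangents to $\cC$. Thus
\[o(\so)\geq(q+1)+s(q+2-s)-4s=(s+1)(q-s-1)+2.\]
The right side increases with $s$ in our range. So our assumption forces $s=k$, that is, $\cC\subseteq\so$. This proves part 1 and the bound in part 2.

Equality holds exactly when $\cE$ is an arc and $2k$ different tangents to $\cC$ meet $\cE$, which is the stated condition. Such a set can be chosen point by point, because there are $q(q+1)/2$ external points and fewer than $\binom k2+2k$ lines have to be avoided at each step.
\end{proof}

\begin{theorem}\label{semi}
If $\PG(2,q)$, $q$ odd, contains a semioval of size $q-1+a$ with $a>2$, then
\[q\leq(a-1)^2(a+1)(a+2)+1.\]
In particular, a semioval which is not an oval has more than $q+\sqrt[4]{q}-2$ points.
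\end{theorem}

\begin{proof}
Apply Theorem \ref{stab} with $D=1$ and $t=a-3$. Then $\Lambda=\so$ and $2\nu=(a-1)^2(a+1)(a+2)$. Suppose that $q>2\nu+1$. The curve contains more than $\nu+a>2a$ points of $\so$, while a line contains at most $a$. So it is an irreducible conic $\cC$ defined over $\GF(q)$. As $|\so|>q+1$, some point of $\so$ is not on $\cC$. It lies on at least $(q-1)/2-(\nu-1)>1$ tangents to $\so$, a contradiction. The last assertion follows from $2\nu+1<(a+1)^4$.
\end{proof}

\begin{remark}
For $a=4$ the theorem gives $q\leq271$. Together with \cite{Ba,Cs}, this shows that for odd $q>9$ a semioval of size $q+3$ can exist only if $q\in\{27,81,243\}$. We have not settled these three cases. The conjecture of Kiss, Marcugini and Pambianco \cite{KMP}, that for $q>7$ a non-oval semioval has at least $3(q-1)/2$ points, is not proved here either.
\end{remark}

\begin{thebibliography}{99}

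\bibitem{BBFT}
P.~Balister, B.~Bollob\'as, Z.~F\"uredi and J.~Thompson, {\it Minimal symmetric differences of lines in projective planes}, J. Combin. Des. 22 (2014), 435--451.

\bibitem{BC}
S.~Ball and B.~Csajb\'ok, {\it On sets of points with few odd secants}, arXiv:1711.10876.

\bibitem{Ba}
D.~Bartoli, {\it On the structure of semiovals of small size}, J. Combin. Des. 22 (2014), 525--536.

\bibitem{BK}
A.~Bichara and G.~Korchm\'aros, {\it Note on $(q+2)$-sets in a Galois plane of order $q$}, Ann. Discrete Math. 14 (1982), 117--121.

\bibitem{Bl}
A.~Blokhuis, {\it Characterization of seminuclear sets in a finite projective plane}, J. Geom. 40 (1991), 15--19.

\bibitem{BM}
A.~Blokhuis and F.~Mazzocca, {\it The finite field Kakeya problem}, in: Building Bridges, Bolyai Soc. Math. Stud. 19, Springer, 2008, 205--218.

\bibitem{Cs}
B.~Csajb\'ok, {\it On bisecants of R\'edei type blocking sets and applications}, arXiv:1504.06748.

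\bibitem{Fu}
W.~Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{KMP}
Gy.~Kiss, S.~Marcugini and F.~Pambianco, {\it On the spectrum of the sizes of semiovals in $\PG(2,q)$, $q$ odd}, Discrete Math. 310 (2010), 3188--3193.

\end{thebibliography}
\end{document}
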